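\documentclass[twocolumn,pre,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}[2]{\par\smallskip\noindent\textbf{(#1)}~\textit{#2}\par\smallskip}

\begin{document}

\title{Global attraction to mixed mode oscillation suppression states in networks of Lorenz oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupled Lorenz oscillators can come to rest with their $x$ and $y$ variables in one type of death state and their $z$ variables in another. Two such states are known: mixed mode death (MMD) and a mixture of bistable and monostable amplitude death (MNAD). They were established for two oscillators and small perturbations. We prove that, in explicit parameter ranges, they attract almost every initial condition in networks of any size. The main tool is a Lyapunov function that makes every trajectory converge to a fixed point, under conditions that depend neither on the number of oscillators nor on the number of coexisting states. For direct-indirect coupling we obtain arbitrarily large networks in which almost every trajectory ends in the MMD state. For all-to-all mean-field coupling of density at most $1/2$ we obtain a window in which almost every trajectory ends in the MNAD state; for an even number of oscillators neither end of this window can be extended. We also give exact existence and linear stability conditions on arbitrary undirected networks of Lorenz and Chen systems. All results are analytical.
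\end{abstract}

\maketitle

\section{Introduction}

Interaction can bring self-sustained oscillators to rest. In amplitude death (AD) the units share one steady state, and in oscillation death (OD) they settle at different ones \cite{kosprep,adrev}. Both effects have been proposed for the control of lasers and circuits, and OD also serves as a model of cellular differentiation. In such applications one needs to know whether the system reaches the death state from the point where it happens to start.

Ghosh and Banerjee \cite{gb} found that different variables of one system can be quenched in different ways. In their \emph{mixed mode death} (MMD) state, two Lorenz oscillators have opposite $x$ and $y$ and a common $z$. In their MNAD state, the oscillators share one of two nonzero values of $(x,y)$, while $z$ has a single value. They located these states for the direct-indirect \cite{resmi} and mean-field couplings by linearization and numerical continuation, and observed them in a circuit.

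Related work on larger networks is also local or numerical. Josi\'c and Wayne \cite{jw} gave a computer-assisted proof that arbitrarily long Lorenz rings possess a stable steady state. Nijholt \emph{et al.}~\cite{nss} studied invariant anti-synchrony subspaces, which contain the MMD state. Gallo \emph{et al.}~\cite{gallo} recently analyzed the linear stability of Lorenz fixed points on matrix-weighted networks. Rakshit \emph{et al.}~\cite{rak}, citing the lack of a systematic construction of Lyapunov functions, sampled the basins of death states in Lorenz networks coupled through both $x$ and $y$. Global theorems are known for a single Lorenz system \cite{leonov} and for networks coupled strongly enough to synchronize \cite{belykh}. Neither kind applies to a network in which homogeneous and inhomogeneous states coexist.

This leads to the following question: \emph{Can one prove that a network of chaotic oscillators, of any size, reaches a mixed mode state from almost every initial condition?} We show that one can. For the usual parameters $\sigma=10$, $r=28$, $b=8/3$, the main results are these.

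(i) With direct-indirect coupling on any connected graph, every trajectory tends to a fixed point if $d\Lambda_2>113$ and the environmental coupling $\epsilon$ is large enough. Here $d$ is the diffusive strength and $\Lambda_2$ is the algebraic connectivity. The bound on $\epsilon$ is explicit and does not grow with the size of the graph. For the pair of Ref.~\cite{gb}, with environmental damping $k=1$, the MMD state attracts almost every initial condition when $56.5<d<135$ and $\epsilon\ge54$. We give arbitrarily large networks with the same property.

(ii) With mean-field coupling of strength $g$ and density $Q$ on any undirected graph, every trajectory tends to a fixed point if $g(1-Q)\ge99$. This range contains networks with exponentially many stable MMD states. The constant $99$ cannot be lowered to $36$.

(iii) With all-to-all mean-field coupling and $0<Q\le1/2$, the MNAD state attracts almost every initial condition in the whole interval between the two pitchfork points that Ref.~\cite{gb} computed for a pair. This holds for any number of oscillators.

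The construction follows the storage function method of Willems \cite{willems} and is close in spirit to Angeli's convergence theory for counterclockwise systems \cite{angeli}. The new ingredient is a storage function for the $(y,z)$ subsystem that is valid for inputs $x(t)$ of any amplitude. To our knowledge, results (i)--(iii) are new.

Section~\ref{sec:lor} treats the Lorenz networks: it finds the fixed points, builds the Lyapunov function, and applies it to the two coupling schemes. Section~\ref{sec:chen} extends the local results to the Chen system. Section~\ref{sec:con} summarizes the results and their limits.

\section{Coupled Lorenz systems}
\label{sec:lor}

\subsection{Model and fixed points}
\label{sec:fix}

We consider $N$ identical Lorenz oscillators and a damped environment $s$:
\begin{subequations}
\label{model}
\begin{align}
\dot x_i&=\sigma(y_i-x_i)-\textstyle\sum_jK_{ij}x_j+\epsilon s,\\
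\dot y_i&=(r-z_i)x_i-y_i,\\
\dot z_i&=x_iy_i-bz_i,\\
\dot s&=-ks-\epsilon\av{x}.
\end{align}
\end{subequations}
Here $\av{x}=\sum_i\rho_ix_i$ is an average with positive weights. We write $\av{u,w}=\sum_i\rho_iu_iw_i$, $\|u\|^2=\av{u,u}$ and $\Pi x=\av{x}\one$, where $\one=(1,\dots,1)$. The matrix $A=\sigma I+K$ is assumed to be self-adjoint and positive definite for this inner product. Throughout this section $\sigma\ge1$, $r>1$, $b\ge2$ and $k>0$. Quoted numbers refer to the \emph{standard values} $\sigma=10$, $r=28$, $b=8/3$, $k=1$.

Let $G$ be the symmetric, nonnegative weight matrix of a connected graph. The two schemes are as follows.

\emph{Direct-indirect coupling}: $K=dL$ with $d>0$, $\epsilon>0$ and $\rho_i=1/N$. The Laplacian $L$ of $G$ has eigenvalues $0=\Lambda_1<\Lambda_2\le\dots\le\Lambda_N$.

\emph{Mean-field coupling}: $\epsilon=0$, the variable $s$ is dropped, and $K=g(I-QM)$ with $g>0$ and $0\le Q<1$. Here $M_{ij}=G_{ij}/\sum_lG_{il}$ and $\rho_i\propto\sum_lG_{il}$. All-to-all coupling means $G_{ij}\equiv1$, so that $M=\Pi$.

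For $N=2$ we recover the models of Ref.~\cite{gb}, where $g$ is called $\epsilon$.

With $R=\sigma r$, $Y_i=y_i/r$ and $W_i=1-z_i/r$, the oscillator equations become
\begin{subequations}
\label{scaled}
\begin{align}
v&\equiv\dot x=RY-Ax+\epsilon s\one,\label{xeq}\\
p_i&\equiv\dot Y_i=W_ix_i-Y_i,\\
q_i&\equiv\dot W_i=b(1-W_i)-x_iY_i.
\end{align}
\end{subequations}
For constant $x_i$, the pair $(Y_i,W_i)$ rests at
\begin{equation}
Y^0=\frac{bx_i}{D},\qquad W^0=\frac bD,\qquad D=b+x_i^2 .
\end{equation}
The fixed points therefore solve (compare Ref.~\cite{jw})
\begin{equation}
\label{fp}
A_0x=f(x),\qquad A_0=A+\frac{\epsilon^2}{k}\Pi,
\end{equation}
where $f(x)=Rbx/(b+x^2)$ acts on each component. They are the critical points of
\begin{equation}
U(x)=\tfrac12\av{x,A_0x}-\tfrac12Rb\av{\ln D},
\end{equation}
whose Hessian is $\mathcal H=A_0-\mathrm{diag}\,f'(x_i)$.

The fixed points are finite in number. Indeed, they solve the cubic equations $(b+x_i^2)(A_0x)_i=Rbx_i$, whose leading forms are $x_i^2(A_0x)_i$. A common nonzero complex zero of these forms would, on its support, be a null vector of a principal submatrix of $A_0$. Positive definiteness excludes this. The projective solution set thus misses the hyperplane at infinity, and so it is finite \cite{hart}.

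All $z_i$ are equal exactly when all $x_i^2$ are equal. Equation~\eqref{fp} then gives the following criterion.

\res{R1}{The nonzero fixed points with homogeneous $z$ are $x=x_0\chi$, where $\chi\in\{\pm1\}^N$, $A_0\chi=a\chi$ with $a<R$, and $x_0^2=b(R/a-1)$.}

We call the fixed point an MNAD state if $\chi=\pm\one$, and an MMD state otherwise. For example, on every bipartite graph the two-coloring satisfies $M\chi=-\chi$. It gives a mean-field MMD state whenever $a=\sigma+g(1+Q)<R$.

A spectral gap rules out other fixed points.

\res{R2}{If $A_0\ge R$, the origin is the only fixed point. If $\chi$ is as in (R1) and $A_0\ge R$ on its orthogonal complement, the only fixed points are $0$ and $\pm x_0\chi$.}

To see this, note that $f$ is odd and $f'(x)<R$ for $x\ne0$. Write a fixed point as $x=\xi\chi+w$ with $w\perp\chi$. Since $f(\xi\chi)=f(\xi)\chi$, a nonzero $w$ would give
\[
R\|w\|^2\le\av{w,A_0x}=\av{w,f(x)-f(\xi\chi)}<R\|w\|^2 .
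\]
The first claim follows in the same way with $\xi=0$ and $w=x$.

We now linearize about an arbitrary fixed point with exponent $\lambda$. Eliminating $\delta Y$, $\delta W$ and $\delta s$ leaves $\mathcal H(\lambda)\delta x=0$, where
\begin{align}
\mathcal H(\lambda)&=\lambda+A+\frac{\epsilon^2\,\Pi}{\lambda+k}-\mathrm{diag}\,F(x_i,\lambda),\label{Hl}\\
F(x,\lambda)&=\frac{Rb}{D}\,\frac{\lambda+b-x^2}{\lambda^2+(1+b)\lambda+D}.
\end{align}
For real $\lambda\ge0$ this matrix is self-adjoint and continuous. It equals $\mathcal H$ at $\lambda=0$ and is positive definite for large $\lambda$. Hence a negative eigenvalue of $\mathcal H$ forces a positive exponent. We call such a fixed point a \emph{saddle}. The origin is a saddle whenever $A_0$ has an eigenvalue below $R$.

At a state of (R1), $D$ equals $B\equiv Rb/a$ at every node, so $F$ does not depend on the sign pattern. As in the master stability approach \cite{pc,gallo}, the characteristic polynomial then factorizes. Each eigenvalue $\alpha$ of $A$ contributes $\lambda^3+c_2\lambda^2+c_1\lambda+c_0$, with
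\begin{equation}
\label{cubic}
\begin{gathered}
c_2=\alpha+1+b,\qquad c_1=B+(1+b)\alpha-a,\\
c_0=\frac ba\left[R(\alpha+a)-2a^2\right].
\end{gathered}
\end{equation}
For direct-indirect coupling, the factor of the uniform mode is replaced by
\begin{equation}
\label{quartic}
\Delta(\lambda)[\lambda^2+(1+b)\lambda+B]-a(\lambda+k)(\lambda+2b-B),
\end{equation}
where $\Delta(\lambda)=(\lambda+\sigma)(\lambda+k)+\epsilon^2$.

The cubic is stable if and only if $c_0>0$ and $H\equiv c_1c_2-c_0>0$, where
\begin{equation}
\begin{gathered}
H(\alpha)=(1+b)\alpha^2+[(1+b)^2-a]\alpha+H_0,\\
H_0=Rb(1+b)/a-Rb+(b-1)a .
\end{gathered}
\end{equation}
If $a\le(1+b)^2$, then $H$ increases for $\alpha>0$. Otherwise $H_0<(b-1)a-Rb^2/(1+b)<0$, because $a<R$, and $H$ has exactly one positive root. In both cases stability persists when $\alpha$ increases. Thus only the lowest mode matters.

\res{R3}{With mean-field coupling, a state of (R1) is linearly stable if and only if $R(\alpha+a)>2a^2$ and $H(\alpha)>0$ at $\alpha=\sigma+g(1-Q)$. With direct-indirect coupling, it is linearly stable if and only if these inequalities hold at $\alpha=\sigma+d\Lambda_2$ and the quartic \eqref{quartic} is stable.}

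\subsection{Lyapunov function}
\label{sec:lyap}

Each node satisfies
\[
\tfrac12\tfrac{d}{dt}(Y^2+W^2)=-(Y^2+W^2)+bW-(b-1)W^2 .
\]
This gives the classical bound \cite{lbk}
\begin{equation}
\label{disk}
\limsup_{t\to\infty}(Y_i^2+W_i^2)\le\ell^2\equiv\frac{b^2}{4(b-1)},
\end{equation}
where $1\le\ell^2\le b$. The remaining variables are bounded too, because
\[
\tfrac12\tfrac{d}{dt}(\|x\|^2+s^2)=R\av{x,Y}-\av{x,Ax}-ks^2 .
\]
After a transient, a bound of type \eqref{disk} holds pointwise with an arbitrarily small excess. Our final conditions are strict inequalities, continuous in these bounds, so we omit the excess.

Consider one node and drop its index. Let $\eta=Y-Y^0(x)$ and $\zeta=W-W^0(x)$, so that
\begin{equation}
\label{pq}
p=x\zeta-\eta,\qquad q=-x\eta-b\zeta .
\end{equation}
Define
\begin{align}
E&=D(\eta^2+\zeta^2)\nonumber\\
&=D(Y^2+W^2)-2b(xY+W)+b^2(1+x^2)/D .
\end{align}
By Eq.~\eqref{pq}, the motion of $(Y,W)$ changes $E$ at the rate $-2D(\eta^2+b\zeta^2)$. At fixed $(Y,W)$, the derivative $\frac12\partial_xE$ equals $x(Y^2+W^2)-bY$ plus a function of $x$. It also vanishes when $\eta=\zeta=0$, which fixes that function. Put $\tau=W^0\in(0,1]$ and use $xY^0=b(1-\tau)$. Then
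\begin{align}
\tfrac12\partial_xE&=x[\eta(Y+Y^0)+\zeta(W+\tau)]-b\eta\nonumber\\
&=\eta(xY-b\tau)+\zeta x(W+\tau).
\end{align}

For a constant $\tau_1$ we introduce the storage function
\begin{equation}
S=\frac Eb-\frac{hb}{2}\ln D,\qquad h=1+2\tau_1 .
\end{equation}
Since $\frac b2\partial_x\ln D=Y^0$, we obtain the identity
\begin{equation}
\label{ident}
\dot S+(p+hY)v=\frac2b\left[v(e_1\eta+e_2\zeta)-D(\eta^2+b\zeta^2)\right],
\end{equation}
with
\[
e_1=xY+b(\tau_1-\tau),\qquad e_2=x(W+\tau+b/2).
\]
Completing the squares in $\eta$ and $\zeta$ bounds the right side of Eq.~\eqref{ident} by
\begin{equation}
\label{sq}
\frac{v^2}{2b}\left(\frac{e_1^2}{D}+\frac{e_2^2}{bD}\right).
\end{equation}

The Cauchy--Schwarz inequality gives
\begin{equation}
\label{e1}
e_1^2/D\le Y^2+b(\tau-\tau_1)^2 .
\end{equation}
It also gives $\theta(W+w)^2\le W^2+\theta w^2/(1-\theta)$ for $0\le\theta<1$. We take $\theta=x^2/(bD)=(1-\tau)/b$ and $w=\tau+b/2$, and find
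\begin{equation}
\label{e2}
\frac{e_2^2}{bD}\le W^2+\frac{(1-\tau)(\tau+b/2)^2}{b-1+\tau}\le W^2+\ell^2(1-\tau^2).
\end{equation}
The last step uses $(\tau+b/2)^2\le\ell^2(1+\tau)(b-1+\tau)$. This holds coefficient by coefficient in $\tau$, since $\ell^2(b-1)=b^2/4$ and $\ell^2\ge1$.

With $\beta=\ell^2/b$, Eqs.~\eqref{disk} and \eqref{ident}--\eqref{e2} yield
\begin{equation}
\label{node}
\begin{gathered}
\dot S+(p+hY)v\le\Gamma(\tau)\,v^2,\\
\Gamma(\tau)=\tfrac12\beta(2-\tau^2)+\tfrac12(\tau-\tau_1)^2 .
\end{gathered}
\end{equation}
The function $\Gamma$ is convex because $\beta\le1$. The choice $\tau_1=(1-\beta)/2$ makes $\Gamma(0)=\Gamma(1)$, and so
\begin{equation}
\label{gam}
\Gamma\le\gamma\equiv\beta+\tfrac18(1-\beta)^2,\qquad h=2-\beta .
\end{equation}
Nothing has been assumed about the input $x(t)$.

We now assemble the network. Equation~\eqref{xeq} and its time derivative give
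\[
R(p+hY)=\dot v+(A+h)v+hAx-\epsilon(\dot s+hs)\one .
\]
Take the inner product with $v$ and use $-\epsilon\av{v}=\ddot s+k\dot s$. The result is
\begin{equation}
R\av{p+hY,v}=\dot V_0+\av{v,(A+h)v}+(k-h)\dot s^2,
\end{equation}
where
\[
V_0=\tfrac12\|v\|^2+\tfrac h2\av{x,Ax}+\tfrac12\dot s^2+hs\dot s+\tfrac12hks^2 .
\]
Averaging Eq.~\eqref{node} shows that $V=V_0+R\av{S}$ obeys
\begin{equation}
\label{Vdot}
\dot V\le-\av{v,(A-a_c)v}+(h-k)\dot s^2,
\end{equation}
with
\begin{equation}
\label{ac}
a_c=\gamma R-h .
\end{equation}
For the standard values, $\ell^2=16/15$, $\beta=0.4$, $\gamma=0.445$, $h=1.6$ and $a_c=123$.

Suppose that $\int^\infty\|v\|^2dt<\infty$ along a trajectory. Since $\dot v$ is bounded, $v\to0$. Equation~\eqref{pq} gives
\[
\tfrac12\tfrac d{dt}(\eta^2+\zeta^2)\le-(\eta^2+\zeta^2)+O(|v|),
\]
so $\eta,\zeta\to0$ at every node. Likewise $\ddot s=-k\dot s-\epsilon\av v$ gives $\dot s\to0$. Hence every limit point is a fixed point. The limit set is connected and the fixed points are finite in number, so the trajectory tends to one of them.

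We call a network \emph{convergent} if all of its trajectories behave in this way. The initial conditions that lead to a fixed point with a positive exponent have Lebesgue measure zero. Indeed, by the center-stable manifold theorem \cite{shub}, they lie in countably many backward images of a submanifold of positive codimension. Therefore \emph{in a convergent network almost every trajectory ends at a fixed point with $\mathcal H\ge0$.}

If $\epsilon=0$, the terms in $s$ are absent. As $V$ is bounded along each trajectory, integrating Eq.~\eqref{Vdot} proves our first global result.

\res{R4}{If $\epsilon=0$ and all eigenvalues of $A$ exceed $a_c$, the network is convergent. This holds for every $N$ and for couplings $K_{ij}$ of either sign.}

\subsection{Lorenz networks interacting through direct-indirect coupling}
\label{sec:di}

Here $A\one=\sigma\one$, so Eq.~\eqref{Vdot} does not control the uniform mode. We show that a strong environment makes this mode too small to matter. Choose $a_*$ with $\max(a_c,\sigma)<a_*\le\sigma+d\Lambda_2$. Then Eq.~\eqref{Vdot} implies
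\begin{equation}
\label{Vdi}
\dot V\le-(a_*-a_c)\|v\|^2+(a_*-\sigma)\av v^2+(h-k)\dot s^2 .
\end{equation}

Averaging Eqs.~\eqref{scaled} shows that $\av x$ and $s$ are the outputs of two stable linear filters driven by $\av{W,x}$. Their transfer functions are
\begin{equation}
T_x=\frac{R(\lambda+k)}{(\lambda+1)\Delta(\lambda)},\qquad
T_s=\frac{-R\epsilon}{(\lambda+1)\Delta(\lambda)} .
\end{equation}
The same filters produce $\av v$ and $\dot s$ from the input $\varphi=\av{W,v}+\av{x,q}$.

Assume $\nu^2\equiv\epsilon^2-(\sigma-k)^2/4>0$, so that $\Delta=[\lambda+(\sigma+k)/2]^2+\nu^2$, and put
\begin{equation}
\kappa=\frac{R\ell\,(1+|k-1|)}{(\sigma+k)\,\nu}.
\end{equation}
We need three elementary estimates for $\lambda=i\omega$:
\[
|\Delta|\ge(\sigma+k)\nu,\qquad
\mathrm{Re}[(1-i\omega)\Delta]\ge\epsilon^2,
\]
and $|(\lambda+k)/(\lambda+1)|\le1+|k-1|$. They give
\begin{equation}
\label{gains}
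|T_x(i\omega)|\le\kappa/\ell,\qquad|T_s(i\omega)|\le R/\nu .
\end{equation}
The impulse response of $1/\Delta$ is $\nu^{-1}e^{-(\sigma+k)t/2}\sin\nu t$. Together with $(\lambda+k)/(\lambda+1)=1+(k-1)/(\lambda+1)$, this shows that the impulse response of $T_x$ has $L^1$ norm at most $2\kappa/\ell$.

Since $|\av{W,x}|\le\ell\|x\|$, it follows that
\[
\limsup|\av x|\le2\kappa\limsup\|x\| .
\]
Projecting Eq.~\eqref{xeq} orthogonally to $\one$ gives $\limsup\|x-\Pi x\|\le R\ell/a_*$. If $2\kappa<1$, the two bounds combine to
\begin{equation}
\label{X}
\limsup\|x\|\le X\equiv\frac{R\ell}{a_*\sqrt{1-4\kappa^2}} .
\end{equation}

Next we estimate $q$. At each node,
\begin{equation}
\label{vel}
\dot p=-p+xq+Wv,\qquad\dot q=-bq-xp-Yv .
\end{equation}
Using $b\ge2$, we find
\begin{align}
\tfrac12\tfrac d{dt}(p^2+q^2)&=-p^2-bq^2+v(Wp-Yq)\nonumber\\
&\le-\tfrac b2q^2+\Big(\frac{W^2}{4}+\frac{Y^2}{2b}\Big)v^2\nonumber\\
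&\le-\tfrac b2q^2+\tfrac14\ell^2v^2 .
\label{qgain}
\end{align}
Let $\|u\|_T^2=\int_{t_0}^T\|u\|^2dt$, where $t_0$ lies after the transient, and let $C$ denote constants independent of $T$. Equation~\eqref{qgain} gives $\|q\|_T\le\ell\|v\|_T/\sqrt{2b}+C$. Since $|\varphi|\le\ell\|v\|+X\|q\|$,
\begin{equation}
\label{phi}
\|\varphi\|_T\le\ell\big(1+X/\sqrt{2b}\big)\|v\|_T+C .
\end{equation}

By Parseval's theorem and causality, the bounds \eqref{gains} are gains for the norm $\|\cdot\|_T$, up to additive constants. Integrating Eq.~\eqref{Vdi} and inserting Eq.~\eqref{phi}, we obtain
\[
(a_*-a_c-\Theta)\|v\|_T^2\le C(1+\|v\|_T),
\]
where, with $u_+=\max(u,0)$,
\begin{equation}
\Theta=\Big[(a_*-\sigma)\kappa^2+(h-k)_+\frac{R^2\ell^2}{\nu^2}\Big]\Big(1+\frac{X}{\sqrt{2b}}\Big)^2 .
\end{equation}
If $\Theta<a_*-a_c$, then $\|v\|_T$ stays bounded as $T\to\infty$. The quantity $\Theta$ involves neither $N$ nor the graph, and it decreases to zero as $\epsilon$ grows. We have proved the following.

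\res{R5}{The direct-indirect network is convergent if $2\kappa<1$ and $\Theta<a_*-a_c$. In particular, it is convergent for all sufficiently large $\epsilon$ whenever $\sigma+d\Lambda_2>a_c$.}

For the standard values, $a_*=150$ and $\epsilon=150$ give $\kappa<0.176$, $X<2.06$ and $\Theta<24<27$. Hence every network with $d\Lambda_2\ge140$ and $\epsilon\ge150$ is convergent.

Now take two copies of any graph with algebraic connectivity at least $4$, for instance a complete graph on $n\ge4$ nodes. Join corresponding nodes by links of unit weight. The vector $\chi$ that equals $+1$ on one copy and $-1$ on the other has Laplacian eigenvalue $2$. All other nonzero Laplacian eigenvalues are at least $4$. For $70\le d<135$ and $\epsilon\ge150$, both (R2) and (R5) apply and the origin is a saddle. Thus \emph{almost every trajectory of these arbitrarily large networks ends in one of the two MMD states $\pm x_0\chi$.}

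For the pair of Ref.~\cite{gb}, a smaller $\epsilon$ suffices. Let $a=\sigma+2d$, and write $u_\pm=(u_1\pm u_2)/2$ for the sum and difference of each variable. Then
\begin{align*}
\dot Y_+&=-Y_++x_-W_-+W_+x_+,\\
\dot W_-&=-bW_--x_-Y_+-Y_-x_+ .
\end{align*}
These equations have the form \eqref{vel}, and $W_+^2+Y_-^2\le\ell^2$ by convexity. Therefore $\|W_-\|_T\le\ell\|x_+\|_T/\sqrt{2b}+C$. Also $\limsup|x_-|\le R\ell/a$.

The filter $T_x$ produces $x_+$ from $\av{W,x}=W_+x_++x_-W_-$. Consequently
\begin{equation}
\label{pair}
\|x_+\|_T\le\kappa\Big(1+\frac{R\ell}{a\sqrt{2b}}\Big)\|x_+\|_T+C .
\end{equation}
If the coefficient on the right is below one, then $x_+$, $W_-$ and $\av{W,x}$ are square integrable. So are $\av v$ and $\dot s$, because $\lambda T_x$ and $\lambda T_s$ are stable and proper. If in addition $a>a_c$, Eq.~\eqref{Vdi} with $a_*=a$ makes $v$ square integrable.

For the standard values, $a>123$ and $\epsilon\ge54$ give a coefficient below $0.489\times2.019<1$. Since $\sigma+\epsilon^2/k>R$, we may apply (R2).

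\res{R6}{For two oscillators with the standard values and $\epsilon\ge54$, the MMD states attract almost every initial condition when $56.5<d<135$. The origin attracts every initial condition when $d\ge135$.}

\subsection{Lorenz networks interacting through mean-field diffusive coupling}
\label{sec:mf}

The smallest eigenvalue of $A$ is now $a_1=\sigma+g(1-Q)$. By (R4), the network is convergent on every graph if $a_1>a_c$.

For the standard values this can be improved. The matrix $e^{-At}$ is nonnegative with row sums $e^{-a_1t}$, so $\limsup|x_i|\le R\ell/a_1$. If $a_1\ge109$, then eventually $x_i^2<8$, that is, $\tau>1/4$. We may then choose $\tau_1=3/8$ and $h=7/4$ in Eq.~\eqref{node}. This gives $\Gamma(1/4)=\Gamma(1)=253/640$, and the threshold \eqref{ac} becomes $280\times253/640-7/4<109$.

\res{R7}{For the standard values, the mean-field network is convergent on every graph if $g(1-Q)\ge99$.}

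Some restriction of this kind is necessary. Take the MMD state of an all-to-all pair with $g=165$, so that $a=175$, and vary $\alpha=a_1$ through $Q$. For $46\le\alpha\le47$ we have $c_0>0$. Moreover $c_1<0$ at $\alpha=46$, so $H(46)<0$, while $H(47)=67.2$. A simple pair of exponents therefore crosses the imaginary axis transversally, and the other exponents have negative real parts. The Hopf theorem \cite{hopf} yields a periodic orbit for some $a_1\in(46,47)$. Thus $99$ cannot be replaced by $36$ in (R7).

We now identify the limits for all-to-all coupling with $Q>0$. Put $a_2=\sigma+g$ and $J=gQ=a_2-a_1$, so that $A=a_2I-J\Pi$. By (R1), the MNAD states exist for $a_1<R$. The MMD states exist exactly when $N$ is even and $a_2<R$, and there are $\binom{N}{N/2}$ of them. They have $c_0<0$ in the uniform mode when
\begin{equation}
\label{pbs}
2a_2^2>R(a_1+a_2).
\end{equation}
Equivalently $g>g_{PBS}$, where
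\begin{equation}
g_{PBS}=\frac\sigma4\Big[r(2-Q)-4+\sqrt{r^2(2-Q)^2+8rQ}\Big]
\end{equation}
is the subcritical pitchfork point found for $N=2$ in Ref.~\cite{gb}.

A large network can have many other inhomogeneous fixed points. We claim that, \emph{for every $N$, all inhomogeneous fixed points are saddles when Eq.~\eqref{pbs} holds.}

Suppose instead that an inhomogeneous fixed point has $\mathcal H\ge0$. With $\psi(x)=a_2x-f(x)$, Eq.~\eqref{fp} reads
\[
\psi(x_i)=u\equiv J\av x .
\]
By symmetry we may assume $u\ge0$. The quadratic form of $\mathcal H$ is $\av{\psi'w^2}-J\av w^2$. Testing it on coordinate vectors gives $\psi'(x_i)>0$. Testing it on $w_i=1/\psi'(x_i)$ then gives
\begin{equation}
\label{test}
J\av{1/\psi'}\le1 .
\end{equation}

If $a_2\ge R$, then $\psi$ is strictly increasing and the state is homogeneous. So $a_2<R$. The derivative $f'$ decreases in $|x|$ for $x^2<3b$ and is negative for $x^2>b$. Hence $\psi$ has two increasing outer branches and a decreasing middle branch.

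The nodes must occupy the two outer roots $x_l<0<x_r$ of $\psi(x)=u$. Let $n$ be the fraction at $x_r$, let $x_m$ be the middle root, and put $m_{l,r}=1/\psi'(x_{l,r})$. At $u=0$ the outer roots are $\pm x_0$, with $x_0^2=b(R/a_2-1)$, and
\[
m_0\equiv\frac1{\psi'(x_0)}=\frac12\Big(\frac1{a_2}+\frac1{R-a_2}\Big).
\]
Equation~\eqref{pbs} is equivalent to $Jm_0>1$.

The three roots solve the cubic $(a_2x-u)(b+x^2)=Rbx$, so their sum is $u/a_2$. Differentiating in $u$ and using $0<-\psi'(x_m)\le R-a_2$, we get
\begin{equation}
\label{vieta}
m_l+m_r=\frac1{a_2}-\frac1{\psi'(x_m)}\ge2m_0 .
\end{equation}
Integration from $u=0$ gives $x_l+x_r\ge2m_0u$. There are two cases.

(i) If $n>1/2$, then $u/J=\av x>(x_l+x_r)/2\ge m_0u$. This contradicts $Jm_0>1$.

(ii) If $n\le1/2$, note that Eq.~\eqref{pbs} implies $a_2>R/2$. Thus $x_l^2\le x_0^2<b$, and so $m_l\ge m_0$. By Eq.~\eqref{vieta},
\[
\av{1/\psi'}=n(m_l+m_r)+(1-2n)m_l\ge m_0>1/J .
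\]
This contradicts Eq.~\eqref{test}, and the claim is proved.

For the standard values and $Q\le1/2$ we have $a_1>a_2/2+4$. Equation~\eqref{pbs} then gives $a_2>210$ and $a_1>109$, so (R7) applies automatically. Combining this with the claim and with (R2) proves the following.

\res{R8}{Take the standard values, all-to-all coupling, $0<Q\le1/2$ and any $N$. The two MNAD states attract almost every initial condition when $g_{PBS}<g<270/(1-Q)$. The origin attracts every initial condition when $g\ge270/(1-Q)$.}

At $Q=1/2$, the value used in Ref.~\cite{gb}, the window is $203.28\ldots<g<540$. The MNAD states cease to exist at its upper end.

For even $N$ the lower end is also exact. If $\alpha\ge109$ and $a<280$, Eq.~\eqref{cubic} gives $c_1c_2>(B+119)\alpha$ and $c_0<B\alpha+Rb$, so $H>0$. By (R3), all $\binom N{N/2}$ MMD states are therefore stable for $99/(1-Q)\le g<g_{PBS}$. This interval is nonempty for $Q\le1/2$. In it the network is convergent and has exponentially many attractors.

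For $N=2$, the limits can be identified in this multistable range too. Use $x_\pm=(x_1\pm x_2)/2$, and put $m=x_1x_2=x_+^2-x_-^2$ and
\[
P=(b+x_1^2)(b+x_2^2)=b^2+2b(x_+^2+x_-^2)+m^2 .
\]
Where $x_+x_-\ne0$, the pair $(m,P)$ is a local coordinate system, and
\[
U=\frac{a_1+a_2}{8b}(P-b^2-m^2)+\frac{a_1-a_2}{4}\,m-\frac{Rb}4\ln P .
\]
Here $\partial_m^2U<0$, so every fixed point with $x_1^2\ne x_2^2$ is a saddle. Thus \emph{for $99\le g(1-Q)<270$, almost every trajectory of the pair ends in an MMD or an MNAD state.}

\section{Chen system}
\label{sec:chen}

The local results extend to the Chen system \cite{chen}. We replace the $y$ equation in Eqs.~\eqref{model} by
\begin{equation}
\dot y_i=(r-z_i)x_i-\mu y_i,\qquad\mu\ne0,\quad r\ne0 .
\end{equation}
The Chen parameters of Ref.~\cite{gb} correspond to $(\sigma,r,\mu,b)=(40,-12,-28,3)$.

At a fixed point with a common value of $z$, we have $x_iy_i=bz$ and $(r-z)x_i=\mu y_i$. If $z=0$, the state is the origin. Otherwise $(r-z)x_i^2=\mu bz\ne0$, so all $x_i^2$ are equal. As in (R1), it follows that $x=x_0\chi$ with $\chi\in\{\pm1\}^N$ and $A_0\chi=a\chi$. Now
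\begin{equation}
x_0^2=b(R/a-\mu),\qquad\sigma(r-z)=\mu a .
\end{equation}

With $B=Rb/a$, the function $F$ in Eq.~\eqref{Hl} becomes
\[
F=\frac{a(\mu\lambda+2\mu b-B)}{\lambda^2+(\mu+b)\lambda+B}
\]
at every node. This determines the characteristic polynomial for both coupling schemes. For mean-field coupling it is a product of cubics with
\begin{equation}
\begin{gathered}
c_2=\alpha+\mu+b,\qquad c_1=B+(\mu+b)\alpha-\mu a,\\
c_0=(\alpha+a)B-2\mu ab .
\end{gathered}
\end{equation}

For the Chen parameters $\mu+b<0$, so $c_1c_2-c_0$ is concave in $\alpha$. The values of $\alpha$ that satisfy $c_2>0$, $c_0>0$ and $c_1c_2>c_0$ therefore form an interval. Hence \emph{a mixed mode state of a mean-field Chen network is linearly stable if and only if these inequalities hold at the smallest and the largest eigenvalue of $A$.}

In particular, $c_1>0$ requires $\alpha<28a/25$. A stable MNAD state thus needs the whole spectrum of $A$ to lie within $12\%$ of its lowest eigenvalue. By (R3), the Lorenz networks have no such restriction. The argument of Sec.~\ref{sec:lyap} does not carry over, because for $\mu<0$ the $(y,z)$ subsystem is not contracting.

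\section{Conclusion}
\label{sec:con}

We have shown that the MMD and MNAD states are almost globally attracting in explicit parameter ranges, for Lorenz networks of any size. One inequality for a single node, Eq.~\eqref{node}, gives a Lyapunov function for the whole network. Finding the long-time behavior then reduces to finding the critical points of the potential $U$ that are not saddles. This yields almost global MMD for direct-indirect coupling, and a sharp window of almost global MNAD for all-to-all mean-field coupling.

The convergence thresholds are sufficient conditions and are not claimed to be optimal. The best uniform constant in (R7) lies between $36$ and $99$. The bound $\epsilon\ge54$ in (R6) lies above the value $\epsilon=20$ used for the MMD diagram of Ref.~\cite{gb}, where global attraction remains open. The same question is open for the Chen system and for coupling through $y$. Since the Lorenz equations also describe a resonant single-mode laser \cite{haken}, result (R4) applies to the corresponding real-amplitude model of symmetrically coupled lasers with $b\ge2$.

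\begin{thebibliography}{99}
\bibitem{kosprep} A. Koseska, E. Volkov, and J. Kurths, Phys. Rep. \textbf{531}, 173 (2013).
\bibitem{adrev} G. Saxena, A. Prasad, and R. Ramaswamy, Phys. Rep. \textbf{521}, 205 (2012).
\bibitem{gb} D. Ghosh and T. Banerjee, Phys. Rev. E \textbf{92}, 052913 (2015); arXiv:1508.04398.
\bibitem{resmi} V. Resmi, G. Ambika, and R. E. Amritkar, Phys. Rev. E \textbf{84}, 046212 (2011).
\bibitem{jw} K. Josi\'c and C. E. Wayne, J. Stat. Phys. \textbf{98}, 1 (2000); arXiv:cond-mat/9905140.
\bibitem{nss} E. Nijholt, N. Sieben, and J. W. Swift, arXiv:2206.00094.
\bibitem{gallo} A. Gallo, W. Segnou, and T. Carletti, arXiv:2602.13080.
\bibitem{rak} S. Rakshit, B. K. Bera, S. Majhi, C. Hens, and D. Ghosh, Sci. Rep. \textbf{7}, 45909 (2017); arXiv:1707.01695.
\bibitem{leonov} G. A. Leonov, Differ. Equ. \textbf{24}, 527 (1988); G. A. Leonov and V. A. Boichenko, Acta Appl. Math. \textbf{26}, 1 (1992).
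\bibitem{belykh} V. N. Belykh, I. V. Belykh, and M. Hasler, Physica D \textbf{195}, 159 (2004).
\bibitem{willems} J. C. Willems, Arch. Ration. Mech. Anal. \textbf{45}, 321 (1972).
\bibitem{angeli} D. Angeli, IEEE Trans. Autom. Control \textbf{51}, 1130 (2006).
\bibitem{hart} R. Hartshorne, \emph{Algebraic Geometry} (Springer, New York, 1977), Theorem I.7.2. A projective variety of positive dimension meets every hyperplane.
\bibitem{pc} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{80}, 2109 (1998).
\bibitem{lbk} G. A. Leonov, A. I. Bunin, and N. Koksch, Z. Angew. Math. Mech. \textbf{67}, 649 (1987).
\bibitem{shub} M. Shub, \emph{Global Stability of Dynamical Systems} (Springer, New York, 1987), Theorem III.7. Orbits that remain near a fixed point lie on its local center-stable manifold.
\bibitem{hopf} B. D. Hassard, N. D. Kazarinoff, and Y.-H. Wan, \emph{Theory and Applications of Hopf Bifurcation} (Cambridge University Press, Cambridge, 1981).
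\bibitem{chen} G. Chen and T. Ueta, Int. J. Bifurcation Chaos \textbf{9}, 1465 (1999).
\bibitem{haken} H. Haken, Phys. Lett. A \textbf{53}, 77 (1975).
\end{thebibliography}

\end{document}
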